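\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\def\Z{\mathbb{Z}}

\title{Steady Euler flows in every dimension and homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a closed oriented manifold of any dimension at least three, every non-vanishing vector field is homotopic to a steady solution of the Euler equations for some metric. This was known in odd dimensions, and it is false in dimension two. In even dimensions the construction by open books is obstructed by the signature and, more generally, by Quinn's invariant. We remove the obstruction by letting the Bernoulli function vary across two contact hypersurfaces whose supporting open books are stabilized. The induction starts from a relative theorem in dimension four, proved with round handles and overtwisted contact structures.
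\end{abstract}

\maketitle

\section{Introduction}

The velocity $X$ and the pressure $p$ of a stationary ideal fluid on a Riemannian manifold $(M,g)$ satisfy $\nabla_XX=-\nabla p$ and $\operatorname{div}X=0$. In terms of $\alpha=g(X,\cdot)$, the Riemannian volume $\mu$ and the Bernoulli function $B=p+\frac12g(X,X)$, these steady Euler equations read
\begin{equation}\label{euler}
\iota_Xd\alpha=-dB,\qquad \mathcal L_X\mu=0 .
\end{equation}

If the metric is part of the unknown, one may ask whether \eqref{euler} restricts the topology of a non-vanishing field. In odd dimensions it does not. In dimension three this follows from the correspondence with Reeb fields of Etnyre and Ghrist \cite{EG}. Hajduk and Walczak \cite{HW}, following an announcement of Gluck, used open books to construct a geodesible field on every closed oriented manifold of odd dimension. Cardona \cite[Theorem 1.1]{C} then proved that every homotopy class of non-vanishing fields on such a manifold contains a steady Euler flow, with $B$ constant.

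Steady flows in even dimensions were studied in \cite{GK,CMPP}, and it is observed in \cite{C} that the construction there applies to an even dimensional open book whose binding already carries a suitable field. We know of no general existence theorem. The method itself meets an obstacle: a manifold with an open book has signature zero, and Quinn \cite{Q} found further obstructions that involve the fundamental group. Our main result is that none of them obstructs Euler flows.

\begin{theorem}\label{main}
Let $M$ be a closed oriented manifold of dimension $n\geq3$. Every homotopy class of non-vanishing vector fields on $M$ contains a steady solution of the Euler equations for some metric.
\end{theorem}

The range of dimensions is optimal. A non-vanishing volume-preserving field on $T^2$ spans the kernel of a closed one-form without zeros. It is therefore homotopic to a constant field, so all the other classes are excluded. Since the circle and the torus have linear flows, the Poincar\'e--Hopf theorem gives the following consequence.

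\begin{corollary}
A closed connected oriented manifold carries a non-vanishing steady Euler flow for some metric if and only if its Euler characteristic is zero.
\end{corollary}

This applies for instance to $2\mathbb{CP}^2\#2(S^1\times S^3)$, which has no open book. We deduce the even dimensional case of Theorem \ref{main} from a relative statement, whose terms are defined in Section \ref{sec:pre}.

\begin{theorem}\label{rel}
Let $W$ be a compact connected oriented manifold of dimension $2m\geq4$. Let $\gamma$ be a contact form on its possibly empty boundary, inducing either orientation on each component. Every non-vanishing field $V$ on $W$ that equals the Reeb field of $\gamma$ along $\partial W$ is homotopic, relative to $\partial W$, to the field of an admissible Euler structure with ends $\gamma$.
\end{theorem}

The proof rests on the fact that a path of contact forms can be realized by an Euler flow on a cylinder, if $B$ is allowed to vary. We may therefore cut $W$ along a contact hypersurface and use different supporting open books on its two sides. An algebraic lemma shows that two such cuts suffice to cancel any value of Quinn's invariant. Cutting along contact hypersurfaces and stabilizing is inspired by the four dimensional constructions of Etnyre--Fuller \cite{EF} and Baykur \cite{Ba}.

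One feature of the odd dimensional theorem is not recovered. In even dimensions our solutions have a non-constant Bernoulli function. We do not decide whether $B$ can be made constant, nor whether every closed manifold with zero Euler characteristic has a geodesible field.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:pre} constructs Euler flows on cylinders and on open books. Section \ref{sec:four} proves Theorem \ref{rel} in dimension four. Section \ref{sec:quinn} shows that stabilizations realize a generating set of Quinn's obstruction group. Section \ref{sec:proof} carries out the induction.

\section{Euler structures, cylinders and open books}\label{sec:pre}

An \emph{Euler structure} on an oriented manifold is a quadruple $(X,\alpha,\mu,B)$ that satisfies \eqref{euler}, where $\mu$ is a volume form and $\alpha(X)>0$. There is then a metric with $g(X,\cdot)=\alpha$ and volume $\mu$ \cite{PRT,C}: declare $X$ orthogonal to $\ker\alpha$, with squared length $\alpha(X)$, and rescale any metric on $\ker\alpha$ to adjust the volume. So $X$ is a steady Euler flow. We regard volume forms as positive densities, and ignore their signs.

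A \emph{stable structure} on a closed manifold $Y$ is a triple $(R,\alpha,\mu)$ with $\alpha(R)=1$, $\iota_Rd\alpha=0$ and $\mathcal L_R\mu=0$. These are the stable Eulerisable structures of \cite{C}. A \emph{stable homotopy} is any smooth path of them; no cohomological condition is imposed. A contact form $\gamma$ defines a stable structure, with its Reeb field $R_\gamma$ and its contact volume.

\begin{defi}
An Euler structure on a compact manifold $W$ is \textbf{admissible} if $B\leq0$ everywhere and, in a collar $\partial W\times[0,\epsilon)$ with coordinate $s$, it equals $(R,\alpha,ds\wedge\mu,0)$ for a stable structure $(R,\alpha,\mu)$ on $\partial W$. We call this stable structure its \textbf{ends}.
\end{defi}

Admissible structures can be glued along equal ends.

\begin{lemma}\label{cyl}
If two stable structures on $Y$ are stably homotopic, they are the two ends of an admissible Euler structure on $Y\times[0,1]$. Its field is tangent to the slices, and on each slice it is a positive multiple of a field of the homotopy.
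\end{lemma}

\begin{proof}
Let $(R_\tau,\alpha_\tau,\mu_\tau)$, $\tau\in[0,1]$, be the homotopy. Choose $\tau=\tau(s)$ equal to $0$ for $s\leq1/3$ and to $1$ for $s\geq2/3$. Choose $\rho(s)\in(0,1]$ equal to $1$ near $s=0,1$, with
$$-\rho'/\rho>|\tau'|\max|\dot\alpha_\tau(R_\tau)|\quad\text{on }[1/3,2/3].$$
Let $u=1+(\rho\tau'/\rho')\,\dot\alpha_\tau(R_\tau)$ on this interval and $u=1$ elsewhere. Then $u$ is smooth and positive. Set
$$\alpha=\rho\,\alpha_\tau,\qquad X=R_\tau/u,\qquad \mu=u\,ds\wedge\mu_\tau,\qquad B=\rho-1 .$$
Clearly $\alpha(X)>0$ and $X$ preserves $\mu$. Finally $\iota_Xd\alpha=-(\partial_s\alpha)(X)\,ds=-\rho'ds=-dB$.
\end{proof}

In particular the lemma applies to any two contact forms that define the same cooriented contact structure.

An \emph{open book} on a compact manifold $W$ consists of a properly embedded submanifold $K$, the binding, with a neighborhood $K\times D^2$, and a fibration $\theta:W\setminus K\to S^1$. In polar coordinates $(r,\theta)$ on $D^2$ the fibration is the angle. We require all of this to be a product near $\partial W$, so that $\partial W$ inherits an open book.

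A contact form $\gamma$ on $\partial W$ is \emph{adapted} if $d\theta(R_\gamma)>0$ away from $\partial K$, and
$$\gamma=(1-r^2)\beta+r^2d\theta\quad\text{near }\partial K$$
for a contact form $\beta$ on $\partial K$. The usual contact form of an open book with Weinstein pages and symplectic monodromy \cite[Section 7.3]{Ge} is adapted, after multiplication by a constant. By Giroux's theorem \cite{Gi,HH}, every closed cooriented contact manifold arises from such an open book.

The next lemma extends the construction of \cite{HW,C} to bindings with boundary and with non-constant Bernoulli function.

\begin{lemma}\label{book}
Let $W^{2m}$ be connected, with an open book with binding $K\neq\emptyset$ and an adapted form $\gamma$ on $\partial W$. Let $(X_K,\alpha_K,\mu_K,B_K)$ be an admissible Euler structure on $K$ with ends $\beta$. Then $W$ has an admissible Euler structure with ends $\gamma$, whose field $X$ is a positive multiple of $X_K$ along $K$ and satisfies $d\theta(X)>0$ elsewhere.
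\end{lemma}

\begin{proof}
Let $\gamma$ have the above form for $r\leq r_0$. There $R_\gamma=R_\beta+\partial_\theta$, and the contact volume is $k(r)\,dr\wedge d\theta\wedge\beta\wedge d\beta^{m-2}$ for some function $k$. Choose $h(r)\in[0,1]$ equal to $0$ near $0$ and to $1$ for $r\geq r_0/2$. Put $F=\alpha_K(X_K)-B_K$, which is positive because $B_K\leq0$. For $r\leq r_0$ define
\begin{gather*}
X=X_K+F\partial_\theta,\qquad \alpha=(1-h)\alpha_K+h\,d\theta,\\
\mu=k(r)\,dr\wedge d\theta\wedge\mu_K,\qquad B=(1-h)B_K .
\end{gather*}
Then $\alpha(X)>0$, the field $X$ preserves $\mu$, and
$$\iota_Xd\alpha=-h'\big(F-\alpha_K(X_K)\big)dr-(1-h)\,dB_K=-dB .$$
Extend $\alpha$ by $d\theta$ and $B$ by $0$ to all of $W$.

Let $\alpha_0$ be the restriction of $\alpha$ to $\partial W$. For $\alpha_\tau=(1-\tau)\alpha_0+\tau\gamma$ we have $\alpha_\tau(R_\gamma)>0$ and $\iota_{R_\gamma}d\alpha_\tau=0$. Dividing $R_\gamma$ by $\alpha_\tau(R_\gamma)$, and multiplying the contact volume by the same function, we get a stable homotopy that ends at $\gamma$. We use its initial structure to define $X$ and $\mu$ in a collar of $\partial W$. This agrees with the formulas above.

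It remains to extend $\nu=\iota_X\mu$ over $E=W\setminus\{r<r_0/2\}$ as a closed form that is positive on the pages. The pages are connected, since $W$ is connected and a meridian of $K$ has degree one. Take an extension $\nu_1$ that is positive on the pages of $E$ and gives them all the same volume. Then $d\nu_1=d\theta\wedge\sigma_\theta$, where $\sigma_\theta$ is a top degree form supported in the interior of the page. Since $X$ is tangent to $\partial E$, Stokes' theorem shows that $\int\sigma_\theta$ is the derivative of the volume of the pages, which is zero. So $\sigma_\theta=d\eta_\theta$ for a smooth family of compactly supported forms, and $\nu=\nu_1+d\theta\wedge\eta$ is the required extension.

Extend $\mu$ arbitrarily, define $X$ by $\iota_X\mu=\nu$, and add a collar given by Lemma \ref{cyl}.
\end{proof}

\section{Euler flows on four-manifolds}\label{sec:four}

In this section we prove Theorem \ref{rel} for $m=2$. The flow will be tangent to the level sets of a round Morse function.

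\subsection{Stable homotopies in dimension three}

We use Eliashberg's theorem \cite{El,BEM} on a compact oriented three-manifold. A plane field that is positive contact near the boundary is homotopic to a positive contact structure. Two positive contact structures that agree near the boundary, are overtwisted on each component, and are homotopic as plane fields, are homotopic through contact structures. All these homotopies are relative to a neighborhood of the boundary.

\begin{lemma}\label{three}
\begin{enumerate}
\item Two positive contact forms on a closed oriented three-manifold with homotopic Reeb fields are stably homotopic.
\item For either orientation of $S^1\times S^2$, the product stable structure with $R=\partial_\theta$ and $\alpha=d\theta$ is stably homotopic to a positive contact form.
\end{enumerate}
\end{lemma}

\begin{proof}
On $S^1\times D^2$, with coordinates $(\theta,r,\varphi)$, let $f$ be a smooth function of $r^2$ with $f(0)=0$. Put
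$$\alpha_f=\cos f\,d\theta+\sin f\,d\varphi,\qquad R_f=\cos f\,\partial_\theta+\sin f\,\partial_\varphi .$$
With any $T^2$-invariant volume this is a stable structure, of the kind studied in \cite{CV}. It is positive contact where $df/d(r^2)>0$. The functions $f$ with a given germ at $r=1$ form a convex set, and so do the volumes.

We claim that if $f_1=f_0+2\pi$ near $r=1$, then the two structures are stably homotopic relative to a neighborhood of the boundary. By convexity we may assume the following.
\begin{itemize}
\item Both forms are positive contact on $\{r\leq1/2\}$, and the volumes there are the contact volumes.
\item We have $f_0(1/2)=3\pi$.
\item For some $\delta>0$, on $\{r\geq1/2-\delta\}$ we have $f_1=f_0+2\pi$ and the two volumes agree.
\end{itemize}
On $\{r\leq1/2\}$ both contact structures are overtwisted, because $f_0$ and $f_1$ take the value $\pi$ in the interior. They are homotopic as plane fields through the kernels of
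$$(1-\tau)\alpha_{f_0}+\tau\alpha_{f_1}+\tau(1-\tau)\chi(r)\,dr,$$
where $\chi\geq0$ is supported in $(0,1/2)$ and is positive except very near the endpoints. Eliashberg's theorem gives a path of contact forms on $\{r\leq1/2\}$, fixed near the boundary. Extending it by the fixed structure on $\{r\geq1/2\}$ proves the claim.

For (1), choose a transverse knot in each component. After rescaling, the contact form equals some $\alpha_f$ near the knot. The claim realizes a full Lutz twist by a stable homotopy. Thus both forms are stably homotopic to overtwisted ones, and Eliashberg's theorem applies again.

For (2), view $S^1\times S^2$ as two solid tori with $f\equiv0$. Applying the claim to the first one, we make $f$ run from $0$ on one core to $2\pi$ on the other. By convexity we can then make it increasing and the form contact. Reversing $\varphi$ gives the other orientation.
\end{proof}

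\begin{Remark}
On $S^3$, part (1) joins the standard contact form to an overtwisted one. The arXiv version of \cite{CV} derives the opposite conclusion from a homotopy invariance of symplectic field theory, conditionally on transversality for holomorphic curves. The argument above uses no holomorphic curves and is incompatible with that conditional statement. It agrees with the unconditional result of \cite{CV} that contact classes on $S^3$ do not correspond bijectively to stable classes.
\end{Remark}

\subsection{A round Morse function adapted to $V$}

Let $W^4$, $\gamma$ and $V$ be as in Theorem \ref{rel}. Then $\chi(W)=0$. Let $\partial_+W$ be the part of the boundary where $\gamma$ induces the boundary orientation, and $\partial_-W$ the rest.

A \emph{round function} is a map $t:W\to[0,1]$ with regular levels $t^{-1}(0)=\partial_-W$ and $t^{-1}(1)=\partial_+W$, whose critical set consists of circles on distinct levels. Each circle is required to have a neighborhood $S^1\times D^3$, with coordinates $(\theta,x)$, on which $t=c\pm x_1^2\pm x_2^2\pm x_3^2$. A \emph{level field} is a non-vanishing field that is tangent to the levels, equals $\partial_\theta$ near the critical circles and equals $V$ on $\partial W$.

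Let $Z_t$ be the sum of $\nabla t$ and of the fields $\partial_\theta$, cut off near the circles. It is non-vanishing and points upwards along $\partial W$. If $X$ is a level field, then $X+\nabla t$ is linearly homotopic to $Z_t$. The upward boundary values form a convex set. Hence a level field is homotopic to $V$ relative to $\partial W$ as soon as $Z_t$ is homotopic, among upward fields, to the field $V^+$ obtained by tilting $V$ upwards near $\partial W$.

\begin{prop}\label{formal}
There is a round function that has a level field, and all of whose level fields are homotopic to $V$ relative to $\partial W$.
\end{prop}

\begin{proof}
\textbf{Step 1: the first circle.} Where $dt\neq0$, the map $X\mapsto(X^\flat\wedge dt)^+$ identifies the tangent space of the level with the rank three bundle $\Lambda^+$ of self-dual forms. So a level field amounts to a section of $\Lambda^+$ with prescribed boundary values, equal to $(d\theta\wedge dt)^+$ near the circles, and with no other zeros. This germ vanishes transversally along each circle.

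Choose a circle $\Gamma_0$, which will be a local minimum of $t$, such that as an oriented zero set it is Poincar\'e dual to the relative Euler class of $\Lambda^+$. The primary obstruction then vanishes. So the section extends from $\partial W$ and $\Gamma_0$, with no new zeros, over the complement of a ball $\Delta$. Let $h\in\pi_3(S^2)=\Z$ be its class on $\partial\Delta$.

\textbf{Step 2: a parity count.} We claim that a level field exists if the other critical circles are null-homotopic and their number $k\geq1$ is congruent to $h$ modulo $2$. A similar count occurs for near-symplectic forms \cite{Pe}.

After an isotopy these circles are planar and lie in disjoint balls inside $\Delta$. Along a planar circle, the frame consisting of the tangent, the radial vector and two constant vectors is the non-trivial loop in $SO(4)$. It induces the non-trivial loop in $SO(\Lambda^+)$. The coordinates $x$ may differ from this frame by a loop in $O(3)$, but that loop only conjugates the Hessian of $t$ and so contributes twice. Thus the normal derivative of the germ is a non-contractible loop in $GL_3(\mathbb R)$.

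The same holds along the unique zero circle of the map
$$(z,w)\longmapsto(|z|^2-|w|^2-1,\ 2z\bar w),\qquad (z,w)\in\mathbb C^2,$$
which has Hopf invariant $\pm1$ on large spheres. So each germ extends over its ball, with no other zeros, with odd Hopf invariant on the boundary. Any odd value can be obtained. Indeed, by Pontryagin's classification, a map $S^1\times S^2\to S^2$ of degree $\pm1$ on $S^2$ keeps its homotopy class when a map of Hopf invariant $2$ is inserted in a ball. Choosing $k$ odd numbers with sum $h$ proves the claim.

\textbf{Step 3: the function.} Take one or two null-homotopic circles as local maxima, their number being congruent to $h$ modulo $2$. Remove tubes around them and around $\Gamma_0$. What remains is a connected cobordism $C$ with both ends non-empty and $\chi(C)=0$. It has a handle decomposition with $p$ one-handles, $p+q$ two-handles and $q\geq1$ three-handles. We group handles into round handles as in Asimov \cite{As}.

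A round one-handle attached along knots $K_1,K_2$ consists of a one-handle joining them and a two-handle attached along their band sum. If $K_2$ is a small unknot with zero framing, the band sum retracts to $K_1$. Conversely, take a one-handle and a two-handle attached along disjoint sets, and slide one foot along a path $\delta$ to the attaching circle. The two handles then form a round one-handle with null-homotopic core. Dually, disjointly attached handles of indices two and three form a round two-handle with null-homotopic core.

In small balls, create a cancelling $(2,3)$-pair next to each one-handle and a cancelling $(1,2)$-pair next to each three-handle. Attach the handles in pairs, in this order:
\begin{enumerate}
\item each old one-handle with the two-handle of the adjacent $(2,3)$-pair;
\item the $q$ new one-handles with $q$ of the old two-handles;
\item the other $p$ old two-handles with the $p$ new three-handles;
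\item each old three-handle with the two-handle of the adjacent $(1,2)$-pair.
\end{enumerate}
The members of each pair are attached disjointly, and the levels are connected during stages (2) and (3). This produces $2(p+q)$ round handles with null-homotopic cores, and hence a round function $t$. By Step 2 it has a level field.

\textbf{Step 4: the homotopy class.} The primary difference between $Z_t$ and $V^+$ lies in $H^3(W,\partial W)=H_1(W)$. Perturb $t$ to the Morse function of the handle decomposition. Then $Z_t$ is obtained by removing the zeros of its gradient along arcs, one for each critical circle. The primary class of such a field depends affinely on the chain formed by the arcs \cite{Tu}. Adding a loop to the path $\delta$ of one pair in stage (2) changes the handle decomposition only by an isotopy, and it adds that loop to the chain, up to sign. The loops in that level generate $H_1(W)$. So we can make the primary difference vanish.

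Now $Z_t$ is homotopic to $V^+$, possibly after inserting the generator of $\pi_4(S^3)$ in a ball. This insertion is achieved by reversing $\partial_\theta$ on one null-homotopic circle, which we take to be planar. Indeed, the old and the new fields are opposite exactly along that circle. Its normal bundle is identified with $Z_t^\perp$ by the Hessian, and $Z_t^\perp$ is trivialized over the ball by $(iZ_t,jZ_t,kZ_t)$, using quaternions. The loop of frames $(Z_t,iZ_t,jZ_t,kZ_t)$ is contractible in $SO(4)$, whereas the framing that bounds a disc gives the non-contractible loop. So this framed circle represents the generator.

Neither adjustment affects the hypotheses of Step 2.
\end{proof}

\subsection{The flow}

\begin{proof}[Proof of Theorem \ref{rel} for $m=2$]
Take $t$ as in Proposition \ref{formal}, with a level field $X'$. Orient the levels as boundaries of sublevel sets, so that $\gamma$ is positive. For each critical value $c$ we construct an admissible structure on the slab $t^{-1}[c-\epsilon,c+\epsilon]$. Its field will be tangent to the levels and equal to $\partial_\theta$ near the circle. Its ends will be positive contact forms with Reeb fields homotopic to $X'$.

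Suppose that the circle is indefinite. The slab is the union of $S^1\times H$ and a product $Y^\circ\times I$, where $H\subset D^3$ is bounded by gradient lines and by two pieces of levels. One of these pieces is a pair of discs and the other is an annulus. Choose a primitive $\lambda$ of a positive area form on the discs, and transport it along the side of $H$. Its integral over the boundary of the annulus is positive, so it extends over the annulus as a primitive of a positive area form. Extend $\lambda$ to $H$, as a product near the boundary faces.

The form $d\theta+\lambda$ is positive contact on the top and bottom of $S^1\times H$, with Reeb field $\partial_\theta$. By Eliashberg's theorem it extends over $Y^\circ$ as a positive contact form whose Reeb field is homotopic to $X'$ relative to $\partial Y^\circ$. We use this form on $Y^\circ\times I$. On $S^1\times H$ we use $X=\partial_\theta$, $\alpha=d\theta+\lambda$ and a $\theta$-invariant extension of the volume. In both pieces $B=0$.

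If the circle is definite, the slab is the disjoint union of $S^1\times D^3$ and $Y^\circ\times I$, with $Y^\circ$ closed. On $S^1\times D^3$ we use $X=\partial_\theta$ and $\alpha=d\theta$, followed by a collar given by Lemmas \ref{three}(2) and \ref{cyl}. On $Y^\circ\times I$ we use a contact form in the class of $X'$.

Each remaining part of $W$ is a product whose two ends carry positive contact forms with homotopic Reeb fields. We fill it using Lemmas \ref{three}(1) and \ref{cyl}. The resulting field is a level field, so it is homotopic to $V$.
\end{proof}

\section{Quinn's obstruction and stabilizations}\label{sec:quinn}

In higher dimensions we argue by induction through open books. This section provides the means to cancel the obstruction to their existence.

\subsection{Quinn's theorem}

Let $\pi$ be a group, and give $\Z\pi$ the involution $g^*=g^{-1}$. A matrix over $\Z\pi$ is \emph{simple} if it is invertible with trivial Whitehead torsion. A \emph{form} is a simple matrix $A$, viewed as the pairing $\lambda(x,y)=x^*Ay$. No symmetry is assumed. Forms are identified under simple changes of basis. A form is \emph{metabolic} if it can be written as $\left(\begin{smallmatrix}0&A_1\\A_2&*\end{smallmatrix}\right)$ with $A_1,A_2$ simple. Forms under block sum, modulo metabolic ones, make up the Witt group $W_s(\Z\pi)$. In it $[-A]=-[A]$.

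\begin{theorem}[Quinn \cite{Q}; see also {\cite[Chapters 28--30]{R}}]\label{quinn}
Let $W$ be a compact oriented $2m$-manifold with a map to $B\pi$, and with an open book with page $P$ on its boundary. There is an invariant $i(W)\in W_s(\Z\pi)$, natural in $\pi$, with the following properties.
\begin{enumerate}
\item Suppose that $W$ is obtained from $P$, up to simple homotopy, by attaching $m$-cells. Then $i(W)$ is the class of the matrix of equivariant intersection numbers between the cells and the copies of them obtained by turning their boundaries to the opposite page.
\item It is a bordism invariant. In particular it changes sign with the orientation, and it is additive when $W$ is cut along a closed hypersurface endowed with an open book.
\item If $W$ is connected, $m\geq3$, $\pi=\pi_1(W)$ and $i(W)=0$, then the open book extends to $W$. The page of the extension is built from $P\times[0,1]$ with handles of index at most $m$.
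\end{enumerate}
\end{theorem}

We apply (3) only when $P$ is a non-empty Weinstein domain. The binding $K$ of the extension is then connected. Indeed, the page is connected, and turning its handles upside down builds it from $K\times[0,1]$ with handles of index at least $m-1\geq2$.

\subsection{Triangular forms}

Call a form \emph{triangular} if it is upper triangular with diagonal entries $\pm1$, and \emph{unitriangular} if these entries are all $1$.

\begin{prop}\label{alg}
Every element of $W_s(\Z\pi)$ equals $[T_+]-[T_-]$ for some unitriangular forms $T_+$ and $T_-$.
\end{prop}

\begin{proof}
\textbf{Step 1: every class is triangular.} An \emph{extension} of $A$ is a form $\left(\begin{smallmatrix}A&*\\0&\pm1\end{smallmatrix}\right)$. We say that $A'$ is a \emph{reduction} of $A$ if, after a simple change of basis,
$$A=\begin{pmatrix}0&0&A_1\\0&A'&*\\A_2&*&*\end{pmatrix}$$
with $A_1,A_2$ simple, possibly of size zero. Then $A\oplus(-A')$ is metabolic, so $[A]=[A']$. A reduction of a reduction is a reduction. An extension of $A'$ is a reduction of an extension of $A$, obtained by completing the new column with zeros. Hence the set $\mathcal T$ of reductions of triangular forms is closed under both operations.

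We claim that if $A\in\mathcal T$ and $u,w$ are columns with $u^*w=0$, then $(1-wu^*)A\in\mathcal T$. Extend $A$ by a vector $e$ with $\lambda(e,e)=1$ and $\lambda(x,e)=x^*(w-Au)$. For $e'=u+e$ and $x$ in the original module we get
$$\lambda(x,e')=x^*w,\qquad\lambda(e',x)=u^*Ax,\qquad\lambda(e',e')=1 .$$
Extend again by a vector $f$ with $\lambda(f,f)=-1$ and $\lambda(z,f)=\lambda(e',z)^*-\lambda(z,e')$ for all $z$ in the first extension. Put $v=e'+f$ and $\hat x=x+f\lambda(e',x)$. Then
$$\lambda(v,v)=\lambda(v,\hat x)=\lambda(\hat x,v)=0,\qquad\lambda(v,f)=\lambda(f,v)=-1,$$
and
$$\lambda(\hat x,\hat y)=\lambda(x,y)-\lambda(x,e')\lambda(e',y)=x^*(1-wu^*)Ay .$$
The passage to the basis $(v,\hat x,f)$ is elementary, so this proves the claim.

Every elementary matrix has the form $1-wu^*$ with $u^*w=0$, and the identity lies in $\mathcal T$. So $\mathcal T$ contains all products of elementary matrices. Given any form, add a metabolic form $\left(\begin{smallmatrix}0&1\\\pm g&0\end{smallmatrix}\right)$ to make its class in $K_1(\Z\pi)$ trivial. After adding enough copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ it becomes a product of elementary matrices. This completes the step.

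\textbf{Step 2: removing the negative entries.} Consider
$$J=\begin{pmatrix}1&4&4\\0&1&4\\0&0&1\end{pmatrix},\qquad a=\begin{pmatrix}1\\-1\\1\end{pmatrix},\qquad c=\begin{pmatrix}1\\3\\1\end{pmatrix}.$$
Then $Ja=J^ta=c$ and $c^ta=-1$. So $\Z^3=\Z a\oplus\ker c^t$ splits $J$ orthogonally as $(-1)\oplus J'$. Given a triangular form $T$ with a diagonal entry $-1$, write
$$T=\begin{pmatrix}T_1&x&C\\0&-1&y\\0&0&T_2\end{pmatrix}
\quad\text{and put}\quad
\widetilde T=\begin{pmatrix}T_1&xc^t&C\\0&J&cy\\0&0&T_2\end{pmatrix}.$$
In $\widetilde T$ the summand $\ker c^t$ is orthogonal on both sides to $a$ and to the two outer blocks. The outer blocks together with $-a$ span a copy of $T$. Thus $\widetilde T\cong T\oplus J'$, and
$$[T]=[\widetilde T]-[J]-[(1)] .$$
The form $\widetilde T$ is triangular with one negative diagonal entry fewer than $T$. By induction, $[T]$ lies in the subgroup generated by unitriangular forms. Block sums of unitriangular forms are unitriangular, and the proposition follows.
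\end{proof}

\subsection{Realization by stabilizations}

Let $P_0$ be a connected Weinstein domain of dimension $2m-2\geq4$, with a surjection $\pi_1(P_0)\to\pi$. Let $N=P_0\times D^2$, with corners rounded, and let $\xi$ be the contact structure of the open book $(P_0,\mathrm{id})$ on $\partial N$.

\begin{prop}\label{real}
There is a sign $\varepsilon$, depending only on $m$, with the following property. For every unitriangular form $T$, the manifold $\partial N$ has an open book with Weinstein page, and with an adapted form defining $\xi$, for which $i(N)=\varepsilon[T]$.
\end{prop}

\begin{proof}
Recall positive stabilization \cite{Gi,vK,GP}. Let $L_k\subset P_{k-1}$ be a Lagrangian disc with Legendrian boundary. Attaching a Weinstein handle along $\partial L_k$ gives a domain $P_k$, in which $L_k$ and the core form a Lagrangian sphere $S_k$. The Lefschetz fibration over $D^2$ with fibre $P_r$ and vanishing cycles $S_1,\dots,S_r$ has a total space that is Weinstein deformation equivalent to $N$. Its boundary is therefore an open book on $\partial N$ with an adapted form defining $\xi$.

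Up to simple homotopy, $N$ is obtained from the page $P_r$ by attaching the $r$ thimbles. The matrix in Theorem \ref{quinn}(1) is then the usual Seifert matrix \cite{La}. To see its shape, turn the endpoints of the vanishing paths along $\partial D^2$. A thimble meets its own copy only at the critical point, with a sign $\varepsilon$ that depends only on $m$. For $j<k$, exactly one of the two paths crosses the copy of the other, and this crossing contributes the equivariant intersection number of $S_j$ and $S_k$, up to a universal sign. So the matrix is triangular with diagonal $\varepsilon$. Reversing the order of the basis exchanges upper and lower triangular matrices. It therefore suffices to prescribe $S_j\cdot S_k\in\Z\pi$ for all $j<k$.

Let $C_j$ be the cocore of the $j$-th handle. We choose every $L_k$ disjoint from $C_1,\dots,C_{k-1}$, so that $C_j$ meets $S_j$ once and misses the other spheres. Write the desired value of each $S_j\cdot S_k$ as a sum of terms $\pm g$ with $g\in\pi$, and take one parallel copy of $C_j$ for each term. Join these disjoint Lagrangian discs, and one trivial disc, by boundary connected sums along framed isotropic arcs in $\partial P_{k-1}$ \cite{DR}. Call the result $L_k$.

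Since $P_{k-1}$ is Weinstein of dimension at least four, $\pi_1(\partial P_{k-1})$ surjects onto $\pi$. The homotopy classes of the arcs can thus be chosen to give the elements $g$, and their framings to give the signs. Then $S_j\cdot S_k=S_j\cdot L_k$ has the desired value.
\end{proof}

\section{The existence theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{rel}]
We use induction on $m$. The case $m=2$ was proved in Section \ref{sec:four}, so let $m\geq3$. Recall that, on a compact connected manifold of even dimension, a non-vanishing field tangent to the boundary extends without zeros if and only if the Euler characteristic vanishes. In particular $\chi(W)=0$.

\textbf{Step 1: two cuts.} Choose $g\geq1$ generators of $\pi=\pi_1(W)$. Let $P_0$ be the product of $D^{2m-6}$ with the boundary connected sum of $g$ copies of $S^1\times D^3$ and $g-1$ copies of the disc cotangent bundle of $S^2$. It is a Weinstein domain with $\chi(P_0)=0$.

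The manifold $N=P_0\times D^2$ is a boundary connected sum of copies of $S^1\times D^{2m-1}$ and $S^2\times D^{2m-2}$. Embed two disjoint copies $N_+$ and $N_-$ in the interior of $W$, so that the circles represent the generators and the spheres are trivial. The first embedding preserves the orientation and the second reverses it. Their spines have codimension at least four. So $W'=W\setminus\operatorname{int}(N_+\cup N_-)$ is connected, with $\pi_1(W')=\pi$ and $\chi(W')=0$.

By Giroux's theorem, choose an open book with Weinstein pages on $\partial W$, with an adapted form defining $\ker\gamma$. By Proposition \ref{alg},
$$i(W)=\varepsilon[T_+]-\varepsilon[T_-]$$
with $T_\pm$ unitriangular. Give $\partial N_\pm$ the open book that Proposition \ref{real} associates with $T_\pm$. Then $i(N_\pm)=\pm\varepsilon[T_\pm]$, and additivity gives $i(W')=0$.

\textbf{Step 2: the flow.} By Theorem \ref{quinn}, the open book on $\partial W'$ extends to $W'$ with a connected binding $K$. The complement of $K\times D^2$ is a mapping torus, so $\chi(K)=\chi(W')=0$. The adapted forms induce a contact form on $\partial K$. By induction $K$ has an admissible Euler structure with this form as its ends. Lemma \ref{book} extends it to $W'$.

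On $N_\pm$ we use instead the trivial open book, with binding $P_0\times\{0\}$. As $\chi(P_0)=0$, the induction hypothesis and Lemma \ref{book} give admissible structures on $N_\pm$ as well. The contact forms on the two sides of $\partial N_\pm$ both define $\xi$, so Lemma \ref{cyl} joins them. The same lemma joins the adapted form on $\partial W$ to $\gamma$. We obtain an admissible Euler structure on $W$ with ends $\gamma$.

\textbf{Step 3: the homotopy class.} Keep all choices fixed except the structure on the binding $P_0$ of $N_+$. By induction its field $U$ can be taken in any homotopy class relative to $\partial P_0$. Let $X(U)$ be the resulting field on $W$. On $N_+$ it is tangent to $P_0$, and it satisfies $d\theta(X(U))>0$ away from $P_0$. This inequality is a convex condition. So the class of $X(U)$ depends only on that of $U$, and to compute it we may assume that $X(U)=U+\partial_\theta$ near $P_0$. Fix one choice $U_0$, and put $X_0=X(U_0)$.

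We use the Pontryagin construction. A generic non-vanishing field with the boundary values of $X_0$ is opposite to $X_0$ along a link. The link comes with a framing, that is, an isomorphism of its normal bundle with $X_0^\perp$. The framed link determines the homotopy class of the field, and every framed link occurs. The same holds on $P_0$ with respect to $U_0$.

The fields $X(U)$ and $X_0$ can be opposite only on $P_0$. So the link of $X(U)$ is the link of $U$, with its framing stabilized by a quarter turn of the normal plane of $P_0$. Now consider the framed link of $V$. Since $\pi_1(P_0)\to\pi$ is onto, it can be isotoped into the interior of $P_0$. Since $O(2m-3)\to O(2m-1)$ is onto on $\pi_0$ and $\pi_1$, its framing is homotopic to a stabilized one. Hence $V$ is homotopic to $X(U)$, relative to $\partial W$, for some $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For odd $n$ this is \cite[Theorem 1.1]{C}. For even $n$, apply Theorem \ref{rel} to each component of $M$, and choose a metric as at the beginning of Section \ref{sec:pre}.
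\end{proof}

\end{document}
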